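\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\Lp}{L_{\parallel}}

\begin{document}

\title[A short proof for the regularity problem]{A short proof of $L^p$ regularity for elliptic operators with $t$-independent coefficients and BMO antisymmetric part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pasquariello, Pipher and Ulmer recently proved that, for real elliptic operators on the upper half space with $t$-independent coefficients and antisymmetric part in BMO, the regularity problem is solvable in $L^p$ exactly when the adjoint Dirichlet problem is solvable in $L^{p'}$. We give a short proof for all $1<p<\infty$. The duality argument is arranged so that only nonnegative Green potentials appear. For these, the required square function bound follows from the maximum principle applied to a logarithm.
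\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\R^n\times(0,\infty)$ with $n\ge2$, and let $L=-\mathrm{div}(A\nabla\cdot)$, where the matrix $A=A(x)$ is real, measurable and independent of the last variable $t$. With $A^s$ and $A^a$ denoting its symmetric and antisymmetric parts, our standing hypothesis is
\begin{equation}\label{eq:A}
\xi^TA\xi\ge\lambda_0|\xi|^2,\qquad \|A^s\|_{L^\infty}\le\Lambda_0,\qquad \|A^a\|_{BMO}\le\Lambda_0 .
\end{equation}

Unbounded antisymmetric parts arise from equations with divergence-free drift. The interior theory of these operators is due to Seregin, Silvestre, \v Sver\'ak and Zlato\v s \cite{SSSZ}, and the boundary theory to Li and Pipher \cite{LP}. The Kato problem was solved in \cite{EH} and its $L^p$ theory developed in \cite{HLMP1}. In \cite{HLMP2} the Dirichlet problem was shown to be solvable for some finite exponent. The regularity problem was then settled by Pasquariello, Pipher and Ulmer \cite[Theorem 1.6]{PPU}, through the following theorem. Our purpose is to give a short proof of it.

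\begin{thm}[Duality of the regularity and Dirichlet problems]\label{thm:main}
Let $A$ be $t$-independent and satisfy \eqref{eq:A}, and let $1<p<\infty$. Then $(\mathrm R)^L_p$ is solvable if and only if $(\mathrm D)^{L^*}_{p'}$ is solvable.
\end{thm}

For bounded matrices, the passage from regularity to Dirichlet solvability goes back to Kenig and Pipher \cite{KP1}. The opposite direction was obtained with layer potentials in \cite{HKMP}, for $p<2+\varepsilon$. Ulmer \cite{U} gave a proof without layer potentials (see \cite{DPU} for parabolic operators), and \cite{PPU} follows a similar plan. One compares the solution with a semigroup extension of its boundary data and estimates the gradient of the difference by duality, in the manner of \cite{KP2,MPT}. The dual function solves $L^*v=\mathrm{div}\,h$, and its square function has to be controlled. In \cite{PPU} this is done by a separate theorem on the Poisson--Dirichlet problem in chord-arc domains, proved with sawtooth regions and a good-$\lambda$ inequality.

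We keep the semigroup extension and the use of duality, but we neither use nor reprove that theorem. Two changes shorten the argument.

First, we remove the gradient by Caccioppoli's inequality \emph{before} dualizing. The dual equation becomes $L^*v=h$, and after splitting $h$ according to its sign, $v$ is a nonnegative supersolution. For any point $X$, the function $z=\log(1+v/v(X))$ then satisfies
\[
L^*z\ge\lambda_0|\nabla z|^2,\qquad z(X)=\log2 .
\]
By the maximum principle, the Green potential of $|\nabla z|^2$ at $X$ is bounded by a constant. This gives all the control of $\nabla v$ that we need.

Second, we express the error made by the extension through a single heat kernel and estimate it at one scale. No higher integrability of $\nabla v$ is needed to handle the BMO coefficients. The extension has finite energy, so it is never truncated. Its conical area function is controlled by the known vertical one through a maximal inequality, which replaces the Hardy--Sobolev and tent space interpolation of \cite{PPU}.

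Several of the devices are classical. The logarithm of a supersolution is Moser's \cite{M}. The passage from the Green's function to an area integral is as in \cite{DJK}, and Lemma~\ref{lem:stop} is the stopping time argument of \cite{FS2,CMS}. Subtracting an average so as to leave a Carleson measure is an idea of Coifman and Meyer, familiar from the Kato problem \cite{AHLMT}. It is also used in \cite{PPU}, which contains a version of Lemma~\ref{lem:carl} with cutoffs.

Section~\ref{sec:def} fixes notation, and Section~\ref{sec:known} states the published results on $L$ that we use. The bound for Green potentials is proved in Section~\ref{sec:square}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Definitions and notation}\label{sec:def}

Implicit constants depend only on $n,\lambda_0,\Lambda_0,p$ and the constant in whichever solvability hypothesis is in force. We write $\Delta(x,r)$ for a ball in $\R^n$, $T(\Delta(x,r))=B((x,0),r)\cap\Omega$ for the half ball above it, and $\cM$ for the Hardy--Littlewood maximal operator. Set
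\[
\cN v(x)=\sup_{|y-x|<2t}|v(y,t)|,\qquad
\tN F(x)=\sup_{|y-x|<t}\Big(\fint_{B((y,t),t/4)}|F|^2\Big)^{1/2}.
\]
Other apertures and averaging radii give equivalent $L^p$ norms. The area function and its truncations are
\[
\cA^rF(x)=\Big(\int_0^r\fint_{\Delta(x,t)}|F(y,t)|^2\,dy\,\frac{dt}t\Big)^{1/2},\qquad \cA=\cA^\infty .
\]
We also use two horizontal averages, where $\nabla$ is the full gradient:
\[
\bar v(y,t)=\fint_{\Delta(y,t)}v(x,t)\,dx,\qquad
\cD v(y,t)=t\Big(\fint_{\Delta(y,t)}|\nabla v(x,t)|^2dx\Big)^{1/2}.
\]

Let $Y^{1,2}_0$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla v\|_2$. It consists of the functions of finite energy and zero trace, and Hardy's inequality $\|v/t\|_2\le2\|\nabla v\|_2$ holds on it. The form $\cB[u,v]=\int_\Omega A\nabla u\cdot\nabla v$ is bounded and coercive on $Y^{1,2}_0$. Its antisymmetric part is understood as the BMO--Hardy space pairing of $A^a$ with the Jacobians $\partial_iu\,\partial_jv-\partial_ju\,\partial_iv$; see \cite[Section 2]{LP}. In particular, the \emph{weak maximum principle} holds: if $\zeta\in Y^{1,2}_0$ and $\cB[\phi,\zeta]\le0$ for all nonnegative $\phi\in C_c^\infty(\Omega)$, then $\zeta\le0$. Indeed, by density we may take $\phi=\zeta^+$, and then the Jacobians vanish.

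Elliptic measure in $\Omega$ is defined by exhaustion with half balls, as in \cite[Section 2]{HLMP2}. The \emph{solution with data} $f\in C_c^\infty(\R^n)$ is the integral of $f$ against elliptic measure. It is continuous on $\overline\Omega$. It also has finite energy, since the Lax--Milgram solutions in the half balls have uniformly bounded energy.

\begin{defin}
The problem $(\mathrm R)^L_p$ is solvable if $\|\tN(\nabla u)\|_p\lesssim\|\nabla f\|_p$ whenever $u$ is the solution of $Lu=0$ with data $f\in C_c^\infty(\R^n)$. The problem $(\mathrm D)^{L^*}_{p'}$ is solvable if $\|\cN v\|_{p'}\lesssim\|f\|_{p'}$ whenever $v$ is the solution of $L^*v=0$ with data $f\in C_c^\infty(\R^n)$.
\end{defin}

The Dirichlet estimate extends by monotone convergence to nonnegative lower semicontinuous data, and then by majorization to all nonnegative Borel data.

\section{Properties of the Green's function and the semigroup}\label{sec:known}

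Throughout, $\omega^X$ is the elliptic measure of $L^*$, and $G(\cdot,Y)$ is the Green's function of $L^*$ with pole $Y$. Thus $G(X,\cdot)$ is the Green's function of $L$ with pole $X$. We put $Gh(X)=\int_\Omega G(X,Y)h(Y)\,dY$.

The following standard facts are established in \cite[Sections 3--6]{LP} for bounded NTA domains. The constants are the same for all half balls, so the statements pass to $\Omega$ by exhaustion.

\begin{prop}\label{prop:green}
The following hold, and the roles of $L$ and $L^*$ may be exchanged.
\begin{enumerate}
\item[(a)] Solutions satisfy Caccioppoli's inequality, the interior bound $\sup_B|u|\lesssim\fint_{2B}|u|$ and the maximum principle. Nonnegative solutions satisfy Harnack's inequality.
\item[(b)] We have $0<G(X,Y)\lesssim|X-Y|^{1-n}$. If $h\in L^\infty_c(\Omega)$, then $Gh$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$ and at infinity. Moreover $Gh\in Y^{1,2}_0$, and $\cB[\phi,Gh]=\int_\Omega\phi h$ for all $\phi\in Y^{1,2}_0$.
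\item[(c)] If $Y=(y,s)$, then $\omega^Y(\Delta(y,s))\gtrsim1$, and
\[
G(X,Y)\approx s^{1-n}\,\omega^X(\Delta(y,s))\qquad\text{for }X\notin T(\Delta(y,4s)).
\]
\item[(d)] If two positive solutions in $T(2\Delta)$ vanish continuously on $2\Delta$, then the values of their quotient at any two points of $T(\Delta)$ are comparable.
\end{enumerate}
\end{prop}

The next criterion, like part (d) above, is used only in Section~\ref{sec:converse}.

\begin{prop}[{\cite[Theorem 1.7.3]{K}, \cite[Section 2]{HLMP2}}]\label{prop:RH}
Suppose that for every ball $\Delta$ and every $X\notin T(8\Delta)$, the measure $\omega^X$ has a density $k^X$ on $\Delta$ with $\big(\fint_\Delta(k^X)^p\big)^{1/p}\lesssim\omega^X(\Delta)/|\Delta|$. Then $(\mathrm D)^{L^*}_{p'}$ is solvable.
\end{prop}

Now write
\[
A=\begin{pmatrix}A_\parallel&b\\ c^T&d\end{pmatrix},\qquad
\Lp=-\mathrm{div}_x(A_\parallel\nabla_x\cdot),\qquad \cP_t=e^{-t^2\Lp},
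\]
and let $K_t(x,y)$ be the kernel of $\cP_t$. Derivatives and $\Lp$ act on $K_t$ in the variable $x$. By \eqref{eq:A}, the vector $c$ is in BMO, while $b+c$ and $d$ are bounded.

\begin{prop}[\cite{QX,HLMP1}]\label{prop:heat}
For some $\beta>0$ the following hold, and likewise for $\Lp^*$.
\begin{enumerate}
\item[(a)] $|K_t(x,y)|+t^2|\Lp K_t(x,y)|\lesssim t^{-n}e^{-\beta|x-y|^2/t^2}$, and $\int K_t\,dx=\int K_t\,dy=1$.
\item[(b)] $\|t\nabla_x\cP_t\phi\|_{L^2(E)}\lesssim e^{-\beta\,\mathrm{dist}(E,\,\mathrm{supp}\,\phi)^2/t^2}\|\phi\|_2$ for closed sets $E\subset\R^n$.
\item[(c)] For $f\in C_c^\infty(\R^n)$ and $1<p<\infty$,
\[
\|\nabla_x\cP_tf\|_2\lesssim\|\nabla f\|_2,\qquad
\Big\|\Big(\int_0^\infty|t\Lp\cP_tf|^2\,\frac{dt}t\Big)^{1/2}\Big\|_p\lesssim\|\nabla f\|_p .
\]
\end{enumerate}
\end{prop}

Part (c) is where the solution of the Kato problem enters. Its first inequality follows from $\|\Lp^{1/2}f\|_2\approx\|\nabla f\|_2$, and its second is the vertical square function estimate of \cite{HLMP1}.

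We record two consequences of (a) and (b). Write $K_t(\cdot,y)=\cP_{t/\sqrt2}K_{t/\sqrt2}(\cdot,y)$ and split $K_{t/\sqrt2}(\cdot,y)$ at distance $Rt/2$ from $y$. After decreasing $\beta$, this gives
\begin{equation}\label{eq:gradK}
\|t\nabla_xK_t(\cdot,y)\|_{L^2(\{|x-y|\ge Rt\})}\lesssim t^{-n/2}e^{-\beta R^2},\qquad R\ge0 .
\end{equation}
In particular $K_t(\cdot,y)\in W^{1,1}(\R^n)$. From this, and by differentiating $\int K_t\,dx=1$ in $t$, we get
\begin{equation}\label{eq:cancel}
\int\nabla_xK_t(x,y)\,dx=0,\qquad \int\Lp K_t(x,y)\,dx=0 .
\end{equation}

\section{A square function bound for Green potentials}\label{sec:square}

The following lemma shows that it is enough to control an area function on a fixed portion of each ball.

\begin{lemma}\label{lem:stop}
Let $H\ge0$ on $\Omega$, $m\ge0$ on $\R^n$ and $\eta>0$. Suppose that for every $r>0$ and every ball $\Delta$ of radius $r$,
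\[
|\{x\in\Delta:\cA^rH(x)\le m(x)\}|\ge\eta|\Delta| .
\]
Then $\int_\Omega FH\,\frac{dy\,dt}t\le\eta^{-1}\int_{\R^n}(\cA F)\,m\,dx$ for every $F\ge0$.
\end{lemma}

\begin{proof}
Let $\rho(x)=\sup\{r\ge0:\cA^rH(x)\le m(x)\}$, so that $\cA^{\rho(x)}H(x)\le m(x)$. By hypothesis, $\rho\ge t$ on a fraction at least $\eta$ of each ball $\Delta(y,t)$. Fubini's theorem and Cauchy--Schwarz give
\[
\eta\int_\Omega FH\,\frac{dy\,dt}t
\le\int_{\R^n}\int_0^{\rho(x)}\fint_{\Delta(x,t)}FH\,dy\,\frac{dt}t\,dx
\le\int_{\R^n}(\cA F)\,m\,dx.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:square}
Assume that $(\mathrm D)^{L^*}_{p'}$ is solvable. If $v=Gh$ with $0\le h\in L^\infty_c(\Omega)$, then for every $F\ge0$,
\[
\int_\Omega F\,\cD v\,\frac{dy\,dt}t\lesssim\int_{\R^n}\cA F\;\cN v\,dx .
\]
\end{prop}

\begin{proof}
We may assume that $h\not\equiv0$, so that $v>0$. Fix $\Delta=\Delta(x_0,r)$ and put
\[
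X=(x_0,8r),\qquad a=v(X),\qquad z=\log(1+v/a)\in Y^{1,2}_0 .
\]
Let $0\le\phi\in C_c^\infty(\Omega)$, and test the equation $L^*v=h$ with $\phi/(a+v)$. The pairs $(\phi/(a+v),v)$ and $(\phi,z)$ have the same Jacobians, so
\[
0\le\cB\Big[\frac\phi{a+v},v\Big]=\cB[\phi,z]-\int_\Omega\phi\,A^s\nabla z\cdot\nabla z .
\]
By the weak maximum principle, $Gh_0\le z$ whenever $h_0\in L^\infty_c(\Omega)$ and $0\le h_0\le\lambda_0|\nabla z|^2$. Both functions are continuous. Evaluating at $X$ and letting $h_0$ increase to $\lambda_0|\nabla z|^2$, we obtain
\[
\lambda_0\int_\Omega G(X,Y)|\nabla z(Y)|^2\,dY\le z(X)=\log2 .
\]
For $s<r$, Proposition~\ref{prop:green}(c) and Harnack's inequality give $s^{1-n}\omega^X(\Delta(y,2s))\lesssim G(X,(y,s))$. Hence, by Fubini's theorem,
\[
\int_\Delta\cA^r(\cD z)^2\,d\omega^X\lesssim\int_0^r\!\!\int_{\R^n}|\nabla z(y,s)|^2s^{1-n}\,\omega^X(\Delta(y,2s))\,dy\,ds\lesssim1 .
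\]
The same two facts give $\omega^X(\Delta)\gtrsim1$. So for a large constant $C$, the set $E=\{x\in\Delta:\cA^r(\cD z)(x)\le C\}$ satisfies $\omega^X(E)\gtrsim1$. The solution with data $\chi_E$ therefore has nontangential maximal function $\gtrsim1$ on $\Delta$, and $(\mathrm D)^{L^*}_{p'}$ yields $|E|\gtrsim|\Delta|$.

For $x\in E$, the cone defining $\cN v(x)$ contains $X$. On this cone,
\[
|\nabla v|=(a+v)|\nabla z|\le2\,\cN v(x)\,|\nabla z|,
\]
and thus $\cA^r(\cD v)(x)\le2C\,\cN v(x)$. Now apply Lemma~\ref{lem:stop} with $H=\cD v$ and $m=2C\,\cN v$.
\end{proof}

\section{The regularity problem (Proof of Theorem~\ref{thm:main})}\label{sec:proof}

Let $f\in C_c^\infty(\R^n)$, let $u$ be the solution of $Lu=0$ with data $f$, and set
\[
U(\cdot,t)=\cP_t^2f=e^{-2t^2\Lp}f,\qquad w=u-U .
\]
The following estimate requires no solvability assumption. We first deduce the regularity estimate from it, and prove it in Section~\ref{sec:ext}.

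\begin{prop}\label{prop:ext}
We have $w\in Y^{1,2}_0$. There is a function $F\ge0$ with $\|\cA F\|_p\lesssim\|\nabla f\|_p$ such that, for every continuous $v\in Y^{1,2}_0$,
\[
|\cB[w,v]|\lesssim\int_\Omega F\,\cD v\,\frac{dy\,dt}t+\int_{\R^n}\cA F\;\cN v\,dx .
\]
\end{prop}

\subsection{From the Dirichlet problem to the regularity problem}

Assume that $(\mathrm D)^{L^*}_{p'}$ is solvable, and let $W(x,t)=\Delta(x,2t)\times(t/2,2t)$. Proposition~\ref{prop:heat}(a) and the inequality $\fint_{\Delta(x,r)}|f-f(x)|\lesssim r\cM(\nabla f)(x)$ show that $|U-f(x)|\lesssim t\cM(\nabla f)(x)$ on $W(x,t)$. Applying Caccioppoli's inequality and the interior bound to the solution $u-f(x)$, we get
\[
\tN(\nabla u)(x)\lesssim\cM(\nabla f)(x)+\sup_{t>0}\frac1t\fint_{W(x,t)}|w| .
\]
We linearize the supremum. By monotone convergence and duality, it suffices to prove
\begin{equation}\label{eq:goal}
\int_\Omega|w|\,h\lesssim\|\nabla f\|_p,\qquad\text{where}\quad
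h=\int_{\R^n}\frac{\psi(x)}{\tau(x)}\,\frac{\chi_{W(x,\tau(x))}}{|W(x,\tau(x))|}\,dx .
\end{equation}
Here $\tau>0$ is any measurable function with finitely many values, and $0\le\psi\in L^\infty_c(\R^n)$ has $\|\psi\|_{p'}\le1$. Note that $0\le h\in L^\infty_c(\Omega)$.

For $W=W(x,t)$ and all $X\in\Omega$ we have
\[
\frac{G\chi_W(X)}{t|W|}\lesssim\frac{\omega^X(\Delta(x,t))}{|\Delta(x,t)|}.
\]
Indeed, on $\overline W$ the left side is $\lesssim t^{-n}$ and the right side is $\gtrsim t^{-n}$, by Proposition~\ref{prop:green}(b),(c) and Harnack's inequality. The maximum principle gives the inequality elsewhere. Integrating in $x$, we find
\[
Gh(X)\lesssim\int_{\R^n}\psi^\sharp\,d\omega^X,\qquad
\psi^\sharp=\int_{\R^n}\psi(x)\,\frac{\chi_{\Delta(x,\tau(x))}}{|\Delta(x,\tau(x))|}\,dx .
\]
Since $\int\psi^\sharp|\phi|\le\int\psi\,\cM\phi\lesssim\|\phi\|_p$ for all $\phi$, we have $\|\psi^\sharp\|_{p'}\lesssim1$. Thus $(\mathrm D)^{L^*}_{p'}$ gives $\|\cN(Gh)\|_{p'}\lesssim1$.

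Finally, let $v_\pm=G(h\chi_{\{\pm w>0\}})$, so that $0\le v_\pm\le Gh$. Propositions~\ref{prop:ext} and~\ref{prop:square} give
\[
\int_\Omega|w|\,h=\cB[w,v_+]-\cB[w,v_-]\lesssim\int_{\R^n}\cA F\;\cN(Gh)\,dx\lesssim\|\nabla f\|_p .
\]
This is \eqref{eq:goal}, so $(\mathrm R)^L_p$ is solvable.

\subsection{A Carleson measure bound}

The proof of Proposition~\ref{prop:ext} will leave one term without a derivative on $v$. Its coefficient is the function $\gamma$ in the next lemma.

\begin{lemma}\label{lem:carl}
Let $\gamma(y,t)=t\int c(x)\cdot\nabla_xK_t(x,y)\,dx$. Then $|\gamma|\lesssim1$, and $\int_\Delta(\cA^r\gamma)^2\,dx\lesssim|\Delta|$ for every ball $\Delta$ of radius $r$.
\end{lemma}

\begin{proof}
Put $\Theta_tV(y)=t\int V\cdot\nabla_xK_t(\cdot,y)\,dx$. By \eqref{eq:cancel}, $\Theta_t$ annihilates constants. Subtracting from $c$ its mean on $\Delta(y,t)$ and using \eqref{eq:gradK} on dyadic annuli gives $|\gamma|\lesssim1$.

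Now let $V=c-\fint_{4\Delta}c$, $V_1=V\chi_{4\Delta}$ and $V_2=V-V_1$. For $y\in2\Delta$ and $t<r$, \eqref{eq:gradK} gives
\[
|\Theta_tV_2(y)|\lesssim\sum_{j\ge2}j\,(2^jr/t)^{n/2}e^{-\beta(2^{j-1}r/t)^2}\lesssim t/r .
\]
By Lax--Milgram, there is $\varphi\in\dot W^{1,2}(\R^n)$ with $\Lp^*\varphi=-\mathrm{div}\,V_1$ and $\|\nabla\varphi\|_2^2\lesssim\|V_1\|_2^2\lesssim|\Delta|$. Choose $\varphi_j\in C_c^\infty(\R^n)$ with $\nabla\varphi_j\to\nabla\varphi$ in $L^2$. Testing the equation with $K_t(\cdot,y)$ shows that $\Theta_tV_1(y)=\lim_jt\Lp^*\cP_t^*\varphi_j(y)$. Fatou's lemma and Proposition~\ref{prop:heat}(c), for $\Lp^*$ and $p=2$, yield $\int_\Omega|\Theta_tV_1|^2\,\frac{dy\,dt}t\lesssim|\Delta|$. Altogether,
\[
\int_\Delta(\cA^r\gamma)^2\,dx\le\int_0^r\!\!\int_{2\Delta}|\Theta_tV_1+\Theta_tV_2|^2\,\frac{dy\,dt}t\lesssim|\Delta|.\qedhere
\]
\end{proof}

\subsection{The semigroup extension (Proof of Proposition~\ref{prop:ext})}\label{sec:ext}

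\emph{Step 1: the function $F$.} Define
\[
g_t=-4t\Lp\cP_tf,\qquad \Phi_t(x)=t^{-n}e^{-|x|/t},\qquad F(\cdot,t)=|g_t|+\Phi_t*|g_t| .
\]
Since $g_t=2\cP_{\sqrt3t/2}\,g_{t/2}$, the kernel bounds give $F(y,t)\lesssim\cM g_{t/2}(x)+\cM g_t(x)$ for $|y-x|<t$. By the Fefferman--Stein vector-valued maximal inequality \cite{FS1} and Proposition~\ref{prop:heat}(c),
\[
\|\cA F\|_p\lesssim\Big\|\Big(\int_0^\infty(\cM g_t)^2\,\frac{dt}t\Big)^{1/2}\Big\|_p
\lesssim\Big\|\Big(\int_0^\infty|g_t|^2\,\frac{dt}t\Big)^{1/2}\Big\|_p\lesssim\|\nabla f\|_p .
\]
Proposition~\ref{prop:heat} also gives $\int_0^1\|g_t\|_2^2\,dt<\infty$ and $\|g_t\|_2\lesssim\|f\|_2/t$. Hence $F$ belongs to $L^2(\Omega)$, and so does
\[
\theta:=\partial_tU=-4t\Lp U=\cP_tg_t .
\]
Moreover $\|\nabla_xU(\cdot,t)\|_2\lesssim\min(\|\nabla f\|_2,\|f\|_2/t)$. Thus $U$ has finite energy and trace $f$, and therefore $w\in Y^{1,2}_0$.

\smallskip
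\emph{Step 2: integration by parts.} For now let $v\in C_c^\infty(\Omega)$. Since $Lu=0$,
\[
-\cB[w,v]=\int_\Omega A\nabla U\cdot\nabla v=\int_\Omega\Big(v\,\Lp U+(c\cdot\nabla_xU)\,\partial_tv+\theta\,b\cdot\nabla_xv+d\,\theta\,\partial_tv\Big).
\]
As $A_\parallel$ and $c$ do not depend on $t$, we can integrate the first two terms by parts in $t$:
\begin{gather*}
\int_\Omega v\,\Lp U=-\int_\Omega t\,\partial_t(v\,\Lp U)=\int_\Omega\Big(\tfrac14\theta\,\partial_tv-t\,v\,\Lp\theta\Big),\\
\int_\Omega(c\cdot\nabla_xU)\,\partial_tv=-\int_\Omega v\,c\cdot\nabla_x\theta .
\end{gather*}
Every term is now linear in $\theta(x,t)=\int K_t(x,y)g_t(y)\,dy$. The kernel bounds and the compact support of $v$ allow us to use Fubini's theorem, and we obtain $-\cB[w,v]=\int_\Omega g_t(y)\,I(y,t)\,\frac{dy\,dt}t$. Here, with $K=K_t(\cdot,y)$ and with $v$ evaluated at height $t$,
\[
I(y,t)=t\int_{\R^n}\Big(K\big[(d+\tfrac14)\partial_tv+b\cdot\nabla_xv\big]-v\big[c\cdot\nabla_xK+t\Lp K\big]\Big)\,dx .
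\]

\emph{Step 3: an estimate at one scale.} We claim that
\begin{equation}\label{eq:scale}
|I+\gamma\bar v|(y,t)\lesssim\int_{\R^n}\Phi_t(y-x)\,\cD v(x,t)\,dx .
\end{equation}
The hypotheses and the claim are invariant under horizontal translations and dilations, so we take $(y,t)=(0,1)$. Write $\Delta_j=\Delta(0,j)$ and $c_0=\fint_{\Delta_1}c$. Because $\int c_0\cdot\nabla_x(Kv)\,dx=0$, replacing $(b,c)$ by $(b+c_0,c-c_0)$ does not change $I$. By \eqref{eq:cancel}, the second bracket in $I$ then has integral $\gamma$. Therefore
\begin{align*}
I+\gamma\bar v={}&\int_{\R^n}K\big[(d+\tfrac14)\partial_tv+(b+c_0)\cdot\nabla_xv\big]\,dx\\
&-\int_{\R^n}(v-\bar v)\big[(c-c_0)\cdot\nabla_xK+\Lp K\big]\,dx,
\end{align*}
where $\bar v$ is the constant $\bar v(0,1)$. Since $b+c$ is bounded, $|b+c_0|\lesssim1+|c-c_0|$. The John--Nirenberg and Sobolev--Poincar\'e inequalities give, with $C=C(n)$,
\[
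\|c-c_0\|_{L^{2n+2}(\Delta_j)}\lesssim j^C,\qquad
\|v-\bar v\|_{L^{(2n+2)/n}(\Delta_j)}\lesssim j^C\|\nabla v\|_{L^2(\Delta_j)} .
\]
On the shell $\Delta_j\setminus\Delta_{j-1}$, the $L^\infty$ norms of $K$ and $\Lp K$ and the $L^2$ norm of $\nabla_xK$ are $\lesssim e^{-\beta(j-1)^2}$. As $\frac1{2n+2}+\frac n{2n+2}+\frac12=1$, H\"older's inequality on each shell yields
\[
|I+\gamma\bar v|\lesssim\sum_{j\ge1}j^{C'}e^{-\beta(j-1)^2}\|\nabla v\|_{L^2(\Delta_j)} .
\]
Finally, $\chi_{\Delta_j}\lesssim\int_{\Delta_{j+1}}\chi_{\Delta(x,1)}\,dx$, so Minkowski's inequality gives
\[
\|\nabla v\|_{L^2(\Delta_j)}\lesssim\int_{\Delta_{j+1}}\cD v(x,1)\,dx\le e^{j+1}\int_{\R^n}e^{-|x|}\,\cD v(x,1)\,dx .
\]
Summing in $j$ proves \eqref{eq:scale}.

\smallskip
\emph{Step 4: conclusion.} We insert \eqref{eq:scale} into the formula of Step 2 and move the convolution onto $|g_t|$. This gives
\[
|\cB[w,v]|\lesssim\int_\Omega F\,\big(\cD v+|\gamma\bar v|\big)\,\frac{dy\,dt}t .
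\]
Both sides are continuous seminorms on $Y^{1,2}_0$, because $F\in L^2(\Omega)$, $\gamma$ is bounded, $\|\cD v/t\|_2=\|\nabla v\|_2$, and $\|\bar v/t\|_2\le2\|\nabla v\|_2$ by Hardy's inequality. Hence the estimate holds for all $v\in Y^{1,2}_0$.

Let $v$ be continuous. By Lemma~\ref{lem:carl}, there is a constant $C$ such that $\cA^r\gamma\le C$ on at least half of each ball of radius $r$. At such points $\cA^r(\gamma\bar v)\le C\,\cN v$, since $|\bar v(y,t)|\le\cN v(x)$ for $|y-x|<t$. Lemma~\ref{lem:stop} now gives
\[
\int_\Omega F\,|\gamma\bar v|\,\frac{dy\,dt}t\lesssim\int_{\R^n}\cA F\;\cN v\,dx,
\]
which proves Proposition~\ref{prop:ext}.\qed

\subsection{From the regularity problem to the Dirichlet problem}\label{sec:converse}

Here we follow \cite{KP1}. Assume that $(\mathrm R)^L_p$ is solvable, and fix $\Delta=\Delta(x_0,r)$ and $X\notin T(8\Delta)$. Choose $f\in C_c^\infty(7\Delta)$ with $0\le f\le1$ and $|\nabla f|\lesssim1/r$, such that $f=0$ on $4\Delta$ and $f=1$ on $6\Delta\setminus5\Delta$. The solution of $Lu=0$ with data $f$ is positive, and $u(x_0,r)\approx1$ by Proposition~\ref{prop:green}(c) for $L$ and Harnack's inequality.

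Let $y\in\Delta$ and $0<s<r$. By the interior bound and Poincar\'e's inequality, the oscillation of $u$ on $B((y,\sigma),\sigma/8)$ is $\lesssim\sigma\tN(\nabla u)(y)$ for each $\sigma>0$. Summing along the vertical segment below $(y,s)$ gives $u(y,s)\lesssim s\tN(\nabla u)(y)$. We compare $G(X,\cdot)$ with $u$ in $T(2\Delta)$. By Proposition~\ref{prop:green}(c),(d),
\[
\frac{\omega^X(\Delta(y,s))}{|\Delta(y,s)|}\approx\frac{G(X,(y,s))}s\approx G(X,(x_0,r))\,\frac{u(y,s)}s
\lesssim\frac{\omega^X(\Delta)}{|\Delta|}\;r\,\tN(\nabla u)(y).
\]
By $(\mathrm R)^L_p$ we have $\|r\tN(\nabla u)\|_p\lesssim|\Delta|^{1/p}$. So the left side, as a function of $y$, has $L^p(\Delta)$ norm $\lesssim|\Delta|^{1/p}\omega^X(\Delta)/|\Delta|$, uniformly in $s$. As $s\to0$ it converges to $\omega^X$ in the sense of distributions. Hence $\omega^X$ has a density on $\Delta$ obeying the same bound, and Proposition~\ref{prop:RH} shows that $(\mathrm D)^{L^*}_{p'}$ is solvable. This completes the proof of Theorem~\ref{thm:main}.\qed

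\end{document}
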